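\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\yoneda}{\mathbf{y}}
\newcommand{\arrsets}{\mathbf{Set}^{\to}}
\newcommand{\mltt}{\mathbf{MLTT}}
\newcommand{\ett}{\mathbf{ETT}}
\newcommand{\ua}{\mathbf{UA}}
\newcommand{\res}{\mathbf{Res}}
\newcommand{\cl}{\mathbf{Cl}}
\newcommand{\wlem}{\mathbf{WLEM}}
\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\con}{\operatorname{Con}}
\newcommand{\El}{\operatorname{El}}
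\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\Os}{\Omega_{\mathrm{s}}}
\newcommand{\wex}{\dot{\exists}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\Tv}{\mathsf{Tv}}

\begin{document}

\title{Univalence and the consistency strength of resizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the univalence axiom can raise the consistency strength of type theory with propositional resizing. We extend Martin-L\"of type theory, with an infinite hierarchy of universes, by weak excluded middle and the resizing of propositions from the second universe to the first. The resulting theory is provably consistent in $\zfc$, even with equality reflection, whereas with univalence it proves the consistency of $\zfc$. The same holds with a small type of double negation stable propositions in place of weak excluded middle. The main step is to construct, without inaccessible cardinals, a universe containing every proposition in a variant of the modified realizability topos.
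\end{abstract}
\maketitle

\section{Introduction}

A universe in type theory can be understood either as a collection of codes for types, or as a collection of types considered up to equivalence. The first reading is the one found in models of extensional type theory in toposes \cite{streicher}, and the second is imposed by the univalence axiom \cite{hottbook}. We can see the difference in the type of small copies of a large type $A$,
\[
  \sum_{Y : U_0} Y \simeq A .
\]
On the first reading an element of this type is extra structure on $A$. On the second the type is a proposition, and so it falls within the scope of any axiom about propositions, such as resizing.

For predicative theories the difference has no effect on consistency strength. Univalence has constructive models in cubical sets \cite{cchm}, and Rathjen \cite{rathjenua} used such models to show that it leaves the strength of Martin-L\"of type theory unchanged. In the presence of excluded middle, the consistency of $\zf$ can be proved both with univalence \cite[Section 10.5]{hottbook} and without it (see \cite{werner}, and \cite{carneiro} for a proof that avoids choice). Between these cases lie the constructive theories with resizing axioms \cite{voevodsky, djesmall}. Rathjen's argument does not reach them, since resizing can fail in cubical models \cite{uemura}. One can of course make univalence strong by assuming that it implies some strong statement, but to our knowledge it has been open whether it raises the strength of any theory given by familiar axioms that are consistent with it.

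In this paper we will show that it does. We assume that each proposition in $U_1$ has a copy in $U_0$, together with either weak excluded middle or its consequence that double negation stable propositions have a classifier in $U_0$. The latter axiom is known to give at least the strength of second order arithmetic \cite[Section 2.3]{djeinj}. We will first see that with univalence these axioms prove the consistency of $\zfc$. We will then construct within $\zfc$ a model of extensional type theory that satisfies them. Impredicative type theories weaker than $\zf$ are already known (see e.g.\ \cite{rathjencc}). The difficulty here is that resizing and unique choice together allow a family of small types to be defined by any functional relation, including one that quantifies over the universe.

\section{Review of type theory and universes}
\label{sec:review}

We write $\mltt$ for intensional Martin-L\"of type theory with $\Pi$, $\Sigma$ and identity types, universes $U_0 : U_1 : \cdots$, and types $0, 1, 2, \NN : U_0$ that eliminate into every universe. It has no $W$-types. As in Agda and Lean the universes are not cumulative, and a $\Pi$ or $\Sigma$ type formed from types in $U_i$ and $U_j$ lies in $U_{\max(i,j)}$. Binary sums are defined from $\Sigma$ and $2$. We write $\ett$ for the extension of $\mltt$ by equality reflection, uniqueness of identity proofs and function extensionality, and $\ua$ for univalence together with function extensionality.

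A \emph{proposition} is a type any two of whose elements are equal. A proposition $P$ is \emph{stable} if $\neg\neg P \to P$, and \emph{dense} if $\neg\neg P$.

\begin{defi}
We consider the following axioms, where ``there is'' is read as $\Sigma$.
\begin{enumerate}
\item ($\res$) For every proposition $P : U_1$ there is a proposition $Q : U_0$ with $Q \leftrightarrow P$.
\item ($\cl$) There are a type $\Os : U_0$ and stable propositions $[p] : U_0$ for $p : \Os$ such that $[p] \leftrightarrow [q]$ implies $p = q$, and such that for every stable proposition $P : U_0$ there is $p$ with $[p] \leftrightarrow P$.
\item ($\wlem$) For every $A : U_0$ we have $\neg A + \neg\neg A$.
\end{enumerate}
\end{defi}

\begin{rem}
\label{rem:wlemcl}
Under $\wlem$ stable propositions in $U_0$ are decidable, so $\cl$ holds with $\Os := 2$ and $[p] := (p = 1)$. All three axioms follow from excluded middle. Given infinitely many inaccessible cardinals they are therefore consistent with $\mltt + \ua$, by the simplicial model \cite{kl, kllem}.
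\end{rem}

\begin{defi}
A \emph{universe} in a topos with natural number object is a family of objects $\El(a)$, indexed by an object $U$, from which each of the following can be obtained by pullback.
\begin{enumerate}
\item The objects $0$, $1$, $2$ and $\NN$, as families over $1$.
\item The families $\sum_{x : \El(a)} \El(b(x))$ and $\prod_{x : \El(a)} \El(b(x))$, indexed by $a : U$ and $b : \El(a) \to U$.
\item The family of subsingletons $x = y$, indexed by $a : U$ and $x, y : \El(a)$.
\end{enumerate}
A \emph{tower} is a sequence of universes $U_0, \ldots, U_n$ such that for $i < n$ both the family $\El_i$ and the object $U_i$ are pullbacks of $\El_{i+1}$.
\end{defi}

\noindent
We rely on three standard facts.
\begin{enumerate}
\item \label{it:sound} A tower $U_0, \ldots, U_n$ interprets all derivations of $\ett$ whose types have level at most $n$. A type of level $i$ in context $\Gamma$ is a map $\Gamma \to U_i$, and a term is a section of the corresponding family. Type formers act by composition with maps witnessing the pullbacks above, and so commute strictly with substitution, as in \cite[Section 1]{kl}.
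\item \label{it:preserve} In a topos with countable coproducts, $\NN$ is the coproduct of countably many copies of $1$. A functor between such toposes that preserves finite limits, dependent products and countable coproducts therefore sends towers to towers. It also preserves the validity of $\res$ and $\wlem$, whose interpretations are built using only this structure.
\item \label{it:small} In a locally small topos with countable coproducts, any set of objects is contained in a small full subcategory closed under finite limits, power objects, dependent products and countable coproducts. We obtain it by closing off in $\omega_1$ steps.
\end{enumerate}

\section{Small sheaves}
\label{sec:sheaves}

In this section and the next we work in $\mltt + \res + \cl$ with function extensionality. Our aim here is to isolate the one consequence of univalence that we will need.

By $\res$ and $\cl$, each stable proposition in $U_1$ has a code in $\Os$, and we will not distinguish between the two. We write $\wex x.\,\phi$ for $\neg\neg \sum_x \phi$. Stable propositions are closed under conjunction, implication, universal quantification and $\wex$. When proving a stable proposition we may argue by cases on any statement, and take a witness for any hypothesis of the form $\wex x.\,\phi$.

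The reflexive relation $[p] \leftrightarrow [q]$ implies $p = q$, so $\Os$ is a set with stable equality by \cite[Theorem 7.2.2]{hottbook}. The same is then true of any subtype of a type of the form $G \to \Os$.

\begin{defi}
A type $A : U_1$ is \emph{small} if we have an element of $\sum_{Y : U_0} Y \simeq A$. It is a \emph{sheaf} if for every dense proposition $P : U_0$ the map $A \to (P \to A)$ that forms constant functions is an equivalence.
\end{defi}

\begin{lem}
\label{lem:sheaf}
Let $G : U_1$ and let $C : (G \to \Os) \to \Os$. Then $A := \sum_{p : G \to \Os} C(p)$ is a sheaf.
\end{lem}

\begin{proof}
Given a dense proposition $P$ and $f : P \to A$, define $p_f(g) := \forall u : P.\, f(u)(g)$. For any $u : P$ we have $p_f = f(u)$, since $P$ is a proposition. Hence $P$ implies $C(p_f)$, that $f$ is constant with value $p_f$, and that $p_f = q$ if $f$ is constant with value $q$. These conclusions are stable and $P$ is dense, so they hold outright. Thus $f \mapsto p_f$ is the required inverse.
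\end{proof}

\noindent
The next proof extends a partially defined type by taking a product over its domain of definition. This technique is familiar from work on injective types \cite{escardo} and lex modalities \cite{rss}.

\begin{thm}
\label{thm:smallstable}
Assume $\ua$. If $A : U_1$ is a sheaf and it is not the case that $A$ is not small, then $A$ is small.
\end{thm}

\begin{proof}
If $\sum_{Y : U_0} Y \simeq A$ has an element $(Y_0, e)$, then it is equivalent to $\sum_{Y : U_0} Y \simeq Y_0$, which is contractible by univalence. It is therefore a proposition. It lies in $U_1$, so by $\res$ it is equivalent to a proposition $P : U_0$, which is dense by assumption. For $u : P$ we have a type $Y_u : U_0$ and an equivalence $Y_u \simeq A$. Hence
\[
  A \;\simeq\; (P \to A) \;\simeq\; \prod_{u : P} Y_u ,
\]
and the right hand side lies in $U_0$.
\end{proof}

\section{A model of $\zf$}
\label{sec:zf}

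We now interpret sets as pointed graphs. Up to Proposition~\ref{prop:zermelo} this is a double negation version of a well known construction (see \cite{aczel, werner} for trees and \cite{miquel} for graphs), and does not use univalence. We will then obtain replacement from Theorem~\ref{thm:smallstable}.

\begin{defi}
Let $X : U_0$ and ${\prec} : X \to X \to \Os$. We call $y$ a \emph{child} of $x$ when $y \prec x$. A predicate $p : X \to \Os$ is \emph{progressive} if it holds at $x$ whenever it holds at all children of $x$. We say $X$ is a \emph{graph} if every progressive predicate holds everywhere. We write $\GG : U_1$ for the type of pairs $(X, x)$ where $X$ is a graph and $x : X$.
\end{defi}

\noindent
A \emph{bisimulation} between graphs $X$ and $Y$ is a relation $R : X \to Y \to \Os$ such that $R(x,y)$ implies
\begin{equation}
\label{eq:bisim}
  (\forall x' \prec x.\, \wex y' \prec y.\, R(x', y')) \;\wedge\; (\forall y' \prec y.\, \wex x' \prec x.\, R(x', y')) .
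\end{equation}
We write $(X,x) \sim (Y,y)$ for the statement that, in the sense of $\wex$, some bisimulation relates $x$ to $y$. We define $a \in (Y,y)$ to mean $\wex y' \prec y.\, a \sim (Y,y')$.

The double negation of equality is a bisimulation, and bisimulations are closed under converses and under composition defined with $\wex$. Hence $\sim$ is an equivalence relation. Between two given graphs it is the largest bisimulation, and so is equivalent to \eqref{eq:bisim} with $\sim$ for $R$. It follows that $\in$ respects $\sim$, and that $a \sim b$ exactly when $a$ and $b$ have the same elements. We interpret the language of set theory in $\GG$ using $\sim$ for equality, $\wex$ for existence and the double negation of sums for disjunction. Every formula is then stable, and classical logic is sound.

\begin{lem}
\label{lem:collect}
For $I : U_0$ and a family $a_i : \GG$ indexed by $I$, we can construct $\{a_i\}_{i : I} : \GG$ such that $b \in \{a_i\}_{i : I}$ if and only if $\wex i.\, b \sim a_i$.
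\end{lem}

\begin{proof}
Write $a_i = (X_i, x_i)$, and take the type $1 + \sum_i X_i$ with point $\ast : 1$. Let $u \prec (i,x)$ mean $\wex y \prec x.\, u = (i,y)$, and let $u \prec \ast$ mean $\wex i.\, u = (i,x_i)$. A progressive predicate restricts to a progressive predicate on each $X_i$. It therefore holds at each $(i,x)$, and then at $\ast$, so we have a graph. For each $i$ the relation $\neg\neg(u = (i,x))$ is a bisimulation with $X_i$, which gives the description of the elements.
\end{proof}

\begin{prop}
\label{prop:zermelo}
$\GG$ satisfies extensionality, pairing, union, infinity, power set, separation and $\in$-induction.
\end{prop}

\begin{proof}
We have already seen extensionality. Pairing is Lemma~\ref{lem:collect} with $I = 2$. Let $a = (X,x)$. Its union is the set of all $(X,z)$, indexed by $z \prec y \prec x$. For $p : X \to \Os$, let $a_p$ be the set of all $(X,y)$, indexed by those $y \prec x$ with $p(y)$. Given $\phi : \GG \to \Os$ respecting $\sim$, we obtain separation by taking $p(y) := \phi(X,y)$. Any $b \subseteq a$ satisfies $b \sim a_p$ for $p(y) := ((X,y) \in b)$, so $\{a_p\}_{p : X \to \Os}$ is a power set. For infinity we define the von Neumann numerals by recursion on $\NN$ and apply Lemma~\ref{lem:collect}. Finally, if $\phi$ is progressive for $\in$, then $y \mapsto \phi(X,y)$ is progressive on each graph $X$, and so $\phi$ holds everywhere.
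\end{proof}

\noindent
We say a graph $X$ \emph{presents} a class $\Phi : \GG \to \Os$ if $\Phi(b) \leftrightarrow \wex x.\, b \sim (X,x)$ for all $b$.

\begin{lem}
\label{lem:present}
Assume $\ua$. From a proof of $\wex X.\,(X \text{ presents } \Phi)$ we can construct a graph that presents $\Phi$.
\end{lem}

\begin{proof}
For $a : \GG$ write $\bar a$ for the predicate $b \mapsto (b \sim a)$. We define
\[
  A := \sum_{p : \GG \to \Os} \wex a.\, \Phi(a) \wedge p = \bar a ,
\]
and for $p, q : A$ we let $p \prec q$ mean $\wex a, b.\, p = \bar a \wedge q = \bar b \wedge a \in b$. By Lemma~\ref{lem:sheaf}, $A$ is a sheaf.

Suppose for the moment that we have a graph $X$ presenting $\Phi$, and define $\eta : X \to A$ by $\eta(x) := \overline{(X,x)}$. For all $p : A$ and $x : X$ we have
\begin{equation}
\label{eq:eta}
  \wex y.\, p = \eta(y) \qquad\text{and}\qquad p \prec \eta(x) \;\leftrightarrow\; \wex y \prec x.\, p = \eta(y) .
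\end{equation}
Restricting predicates to $X$ gives a map from $A$ to the following type in $U_0$.
\[
  \sum_{q : X \to \Os} \wex x.\, \forall y.\, \big(q(y) \leftrightarrow (X,y) \sim (X,x)\big)
\]
In the other direction we send $q$ to $b \mapsto \wex y.\, q(y) \wedge b \sim (X,y)$. The claims that these maps are well defined and mutually inverse are stable. It thus suffices to check them on the predicates coming from some $x : X$, where they are immediate. So $A$ is small.

Now drop the supposition. We have shown that $A$ is not not small, so by Theorem~\ref{thm:smallstable} we have $Y : U_0$ equivalent to $A$. We transport $\prec$ to $Y$. The claim that $Y$ is a graph is stable, as is the claim that it then presents $\Phi$, so for both we may again suppose given $X$ as above. By the second half of \eqref{eq:eta}, a progressive predicate on $Y$ pulls back along $\eta$ to a progressive predicate on $X$, and by the first half it then holds everywhere. Similarly, the second half shows that $p = \eta(x)$ is a bisimulation, and the first half then shows that $Y$ presents the same class as $X$.
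\end{proof}

\begin{thm}
\label{thm:lower}
$\mltt + \ua + \res + \cl$ proves $\con(\zfc)$.
\end{thm}

\begin{proof}
We first verify replacement in $\GG$. Let $\phi : \GG \to \GG \to \Os$ respect $\sim$ and be, in the sense of the model, total and single valued on the elements of $(X,x)$. For $y \prec x$, let $\Phi_y$ be the intersection of all transitive sets that have an element $c$ with $\phi((X,y),c)$.

Suppose we are given such a $c$, say $c = (Z,z)$. Then $\Phi_y$ is a transitive class that contains $c$, and it is included in the transitive set $\{(Z,w)\}_{w : Z}$. Let $Z'$ be the subtype of those $w : Z$ with $\Phi_y(Z,w)$. By transitivity $Z'$ is closed under children. It is therefore a graph, since a progressive predicate $p$ on $Z'$ gives the progressive predicate ``if $w$ lies in $Z'$ then $p(w)$'' on $Z$. For the same reason its inclusion in $Z$ induces a bisimulation. Hence $Z'$ presents $\Phi_y$.

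Since $\wex c.\, \phi((X,y),c)$, Lemma~\ref{lem:present} now gives us a function assigning to each $y \prec x$ a graph $Y_y$ that presents $\Phi_y$. We apply Lemma~\ref{lem:collect} to the family $(Y_y,w)$, indexed by $y \prec x$ and $w : Y_y$. The resulting set contains every value of $\phi$ on $(X,x)$, and replacement follows by separation.

We define satisfaction by recursion on G\"odel numbers, with values in $(\NN \to \GG) \to \Os$. We have checked the axiom schemes for arbitrary predicates respecting $\sim$, so induction on derivations shows that every theorem of $\zf$ is satisfied. This gives $\con(\zf)$, which implies $\con(\zfc)$ in primitive recursive arithmetic.
\end{proof}

\section{A modified realizability topos}
\label{sec:topos}

For the rest of the paper we work in $\zfc$. We will use a variant of Grayson's modified realizability topos, presented over the arrow category $\arrsets$ along the lines of \cite{vanoostenmod, bvo}. We make two adjustments. We take realizers from Scott's graph model in order to obtain countable coproducts. We also allow a realizer to offer several candidates, as in the Herbrand topos \cite{herbrand}, in order to obtain weak excluded middle. For the general theory of triposes see \cite{hjp, pitts}.

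Let $\Lambda := \pow(\omega)$ be the graph model \cite{scott}. Its application is total and continuous, and we may use $\lambda$-abstraction on any continuous expression. We write $\oo := \emptyset$ and $\num{k} := \{k\}$ for $k \in \omega$, and note that $\oo\, e = \oo$ for all $e$. We fix an order isomorphism $\langle -,- \rangle : \Lambda^2 \to \Lambda$. For any sequence $(e_k)_{k \in \omega}$ the element $\case(e_k)_k := \lambda u. \bigcup_{k \in u} e_k$ sends $\num{k}$ to $e_k$ and $\oo$ to $\oo$.

We write an object $I$ of $\arrsets$ as a function $i \mapsto \bar{\imath}$ from a set $I^a$ of \emph{actual} elements to a set $I^p$ of \emph{potential} elements.

\begin{defi}
A \emph{predicate} $\phi$ on $I$ consists of sets of \emph{potential realizers} $\phi^p(s) \subseteq \Lambda$ for $s \in I^p$, each containing $\oo$, and sets of \emph{actual realizers} $\phi^a(i) \subseteq \phi^p(\bar{\imath})$ for $i \in I^a$. We write $\phi \vdash \psi$ if a single $e \in \Lambda$ maps each $\phi^p(s)$ into $\psi^p(s)$ and each $\phi^a(i)$ into $\psi^a(i)$.
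\end{defi}

\noindent
These preorders form a tripos over $\arrsets$, with the following structure.
\begin{enumerate}
\item Everything realizes $\top$. The predicate $\bot$ has no actual realizer, and $\oo$ is its only potential realizer.
\item Realizers of either kind for $\phi \wedge \psi$ are pairs of realizers of that kind. For $\phi \vee \psi$ they are pairs $\langle \num 0, e\rangle$ with $e$ realizing $\phi$ and $\langle \num 1, e\rangle$ with $e$ realizing $\psi$, with $\oo$ added as a potential realizer.
\item A potential realizer of $\phi \to \psi$ maps potential realizers to potential realizers. An actual realizer is a potential one that also maps actual realizers to actual realizers.
\item For $x$ ranging over $J$, the potential realizers of $\forall x.\, \phi$ are given by intersection over $J^p$. An actual realizer is a potential one that is an actual realizer of $\phi$ at every element of $J^a$. The realizers of $\exists x.\, \phi$ are given by unions over $J^p$ and $J^a$ respectively, with $\oo$ added as a potential realizer.
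\item A subobject $R \subseteq I$ gives a predicate for which $\num 0$ is an actual realizer on $R^a$ and a potential realizer on $R^p$, and whose only other realizer is the potential realizer $\oo$. Equality is given by the diagonal.
\item The generic predicate lives on the object $\Tv$ whose potential elements are the sets $B \subseteq \Lambda$ containing $\oo$, and whose actual elements over $B$ are the subsets of $B$.
\end{enumerate}

\noindent
We define a further operation $j$ by
\[
  (j\phi)^p := \{ e \mid \forall k \in \omega.\, e\,\num k \in \phi^p \}, \qquad
  (j\phi)^a := \{ e \in (j\phi)^p \mid \exists k \in \omega.\, e\,\num k \in \phi^a \}.
\]
Uniformly in $\phi$ and $\psi$, we can realize $\phi \to j\phi$ using constant sequences, $(\phi \to \psi) \to (j\phi \to j\psi)$ by composition, and $jj\phi \to j\phi$ using a bijection $\omega \cong \omega^2$. So $j$ is a local operator, and the $j$-closed predicates form a tripos. We write $\cM$ for its topos.

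Formulas are interpreted in this tripos by placing $j$ in front of atomic formulas, $\bot$, disjunctions and existential quantifiers. Up to equivalence we may omit $j$ in front of the premise of an implication. Each $I$ in $\arrsets$, with its equality predicate, is an object of $\cM$. Its power object is $\Tv^I$ with extensional equality.

We say a predicate \emph{holds} at $i \in I^a$ if it has an actual realizer there. Note that $j\phi$ holds exactly where $\phi$ does, and that $\oo$ is an actual realizer of $\neg\phi$ exactly where $\phi$ does not hold.

\begin{prop}
\label{prop:topos}
$\cM$ is nondegenerate, satisfies $\forall p : \Omega.\, \neg p \vee \neg\neg p$, and has countable coproducts.
\end{prop}

\begin{proof}
It is nondegenerate because $j\bot$ does not hold. Both $\langle \num 0, \oo \rangle$ and $\langle \num 1, \oo\rangle$ are potential realizers of $\neg\phi \vee \neg\neg\phi$, and at each actual element one of them is an actual realizer. A sequence alternating between them therefore realizes $j(\neg\phi \vee \neg\neg\phi)$, independently of $\phi$.

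Let $(I_k, \approx_k)$ for $k \in \omega$ be objects of $\cM$, and let $I$ be the coproduct of the $I_k$ in $\arrsets$. Let $E$ be the predicate on $I$ which on $I_k$ has actual realizers $\{\num k\}$ and potential realizers $\{\oo, \num k\}$. It is valid on each summand. If a predicate $\psi$ on $I \times J$ is realized by $r_k$ on $I_k \times J$, then $\case(r_k)_k$ realizes $E \to \psi$. So an entailment may be checked one summand at a time, provided that its premises imply $E(x)$ for each free variable $x$ ranging over $I$.

Define $x \approx y$ as $E(x) \wedge E(y) \wedge R(x,y)$, where $R$ is $\approx_k$ on $I_k \times I_k$ and $\bot$ on $I_k \times I_l$ for $k \neq l$. Checking on summands shows that $\approx$ is a partial equivalence relation. Given functional relations $F_k$ from $(I_k, \approx_k)$ to a fixed object, it likewise shows that the predicate equal to $E(x) \wedge F_k(x,z)$ for $x$ in $I_k$ is a functional relation, and is up to equivalence the only one that restricts to each $F_k$. Thus $(I, \approx)$ is the coproduct.
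\end{proof}

\noindent
For a set $X$ we write $\nabla X$ for the object $X \to 1$. A map $I \to \nabla X$ is just a function $I^a \to X$. We view a relation $R \subseteq X^n$ as the subobject $\nabla R$ of $(\nabla X)^n$. We say $e$ is a \emph{canonical realizer} of a predicate if it is a potential realizer everywhere, and an actual realizer wherever the predicate holds.

\begin{lem}
\label{lem:transfer}
Let $\psi$ be built from relations on $\nabla X$ and negated formulas using conjunction, universal quantification, and implication with an arbitrary premise. Then $\psi$ is stable. It is valid if and only if it is true when quantifiers range over actual elements and each premise or negated formula is read as the statement that it holds.
\end{lem}

\begin{proof}
Relations on $\nabla X$ have the canonical realizer $\num 0$, and negations have the canonical realizer $\oo$. If $e$ and $e'$ are canonical for $\psi$ and $\psi'$, then $\langle e, e' \rangle$ is canonical for $\psi \wedge \psi'$, $e$ is canonical for $\forall x.\, \psi$, and $\lambda u.\, e$ is canonical for $j\psi$ and for $\phi \to \psi$. In each case the given element is an actual realizer exactly when the classical truth condition is met. A predicate with a canonical realizer is valid if it holds everywhere, and follows from its double negation by a constant function.
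\end{proof}

\section{Bounded trees}
\label{sec:trees}

Let $\theta := (2^{\aleph_0})^+$ and $S := \nabla V_\theta$. We write $\varepsilon$ for the relation on $S$ given by membership in $V_\theta$, and $(x,y)$ for the Kuratowski pair. We would like to take the subsets of $S$ of bounded rank as our small types. The obstacle is that $\theta$ is not inaccessible, so a family of such sets indexed by another might have unbounded ranks. We will avoid this by making each type carry a tree that witnesses its bound. The aim of this section is to show that these trees can be joined along any subset of $S$.

For $T \subseteq S$ and $x : S$ we put $T/x := \{ s \mid (x,s) \in T \}$, and call $x$ a \emph{branch} of $T$ if $\emptyset \in T/x$. A potential element of $\Tv^S$ is a single set $B \subseteq \Lambda$ containing $\oo$. An actual element $T$ over $B$ is a family of subsets $T^a(s) \subseteq B$ for $s \in V_\theta$. The important point is that $T/x$ lies over the same $B$ as $T$, whatever $x$ may be.

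Let $D$ be the object of $\arrsets$ given by the identity function on $\theta$, with the usual order as a subobject of $D^2$ at both levels. We write $e^+$ for $\langle \num 0, e \rangle$. This is never $\oo$, and it determines $e$.

\begin{defi}
We define a predicate $\Bd$ on $\Tv^S \times D$. Its potential realizers $P_\beta(B)$ and its actual realizers $A_\beta(T)$, for $T$ over $B$, are given by recursion on $\beta < \theta$.
\begin{enumerate}
\item $e \in P_\beta(B)$ if for all $n \in B$ and $k \in \omega$, either $e\,n\,\num k = \oo$, or $e\,n\,\num k = d^+$ with $d \in P_\gamma(B)$ for some $\gamma < \beta$.
\item $e \in A_\beta(T)$ if $e \in P_\beta(B)$, and for all $x \in V_\theta$ and $n \in T^a((x,\emptyset))$ there is $k \in \omega$ such that $e\,n\,\num k = d^+$ with $d \in A_\gamma(T/x)$ for some $\gamma < \beta$.
\end{enumerate}
\end{defi}

\begin{lem}
\label{lem:key}
If $T$ lies over $B$, then $A_\beta(T) \cap P_\delta(B) \subseteq A_\delta(T)$ for all $\beta, \delta < \theta$.
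\end{lem}

\begin{proof}
We use induction on $\beta$, for all $T$ and $\delta$ at once. Let $e$ belong to the left hand side and let $n \in T^a((x,\emptyset))$. For some $k$ and some $\gamma < \beta$ we have $e\,n\,\num k = d^+$ with $d \in A_\gamma(T/x)$. Since $n \in B$ and $e \in P_\delta(B)$, we also have $d \in P_\zeta(B)$ for some $\zeta < \delta$. As $T/x$ lies over $B$, the induction hypothesis gives $d \in A_\zeta(T/x)$, as required.
\end{proof}

\begin{lem}
\label{lem:bd}
The predicate $\Bd$ is $j$-closed, and the following are valid, where $\beta$ and $\gamma$ range over $D$.
\begin{enumerate}
\item \label{it:unfold} $\Bd(T,\beta) \leftrightarrow \forall x.\, \big(\emptyset \in T/x \to \exists \gamma.\, \gamma < \beta \wedge \Bd(T/x,\gamma)\big)$.
\item \label{it:mono} $T' \subseteq T \wedge \Bd(T,\beta) \to \Bd(T',\beta)$.
\item \label{it:coll} $\big(\forall x.\, (\emptyset \in T/x \to \exists \gamma.\, \Bd(T/x,\gamma))\big) \to \exists \beta.\, \Bd(T,\beta)$.
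\end{enumerate}
\end{lem}

\begin{proof}
For (\ref{it:unfold}), unwinding the right hand side gives the definition of $\Bd$, except that the existential formula has additional potential realizers of the form $\langle \oo, d \rangle$. These are removed by the continuous map that sends $\langle u, d \rangle$ to $d^+$ if $0 \in u$ and to $\oo$ otherwise. The right hand side is $j$-closed, and hence so is $\Bd$.

For (\ref{it:mono}), we first check that $D$ satisfies well founded induction. Let $e$ be a potential realizer of $\forall \beta.\, (\forall \gamma.\, \gamma < \beta \to \phi(\gamma)) \to \phi(\beta)$. Let $r$ be the least solution of
\[
  r = e\,(\case(r, \oo, \oo, \ldots)) ,
\]
which depends continuously on $e$. By induction on $\beta$, $r$ is a potential realizer of $\phi(\beta)$. Indeed, the argument of $e$ sends $\oo$ to $\oo$ and $\num 0$ to $r$, and $\num 0$ is a potential realizer of $\gamma < \beta$ only when this inequality is true. If $e$ is an actual realizer, a second induction shows that $r$ is too. Now (\ref{it:mono}) follows from (\ref{it:unfold}) by internal induction on $\beta$, because $T' \subseteq T$ implies $T'/x \subseteq T/x$.

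For (\ref{it:coll}), note that $\theta$ is regular and larger than $|\Lambda|$. For each $B$ there is therefore $\delta < \theta$ such that
\[
  \bigcup_{\gamma < \theta} P_\gamma(B) = \bigcup_{\gamma < \delta} P_\gamma(B) .
\]
We claim that $r := \lambda e\,n\,u.\, (e\,n\,u)^+$ is a realizer. Let $e$ be a potential realizer of the premise at $B$. For $n \in B$ and $k \in \omega$ the element $e\,n\,\num k$ lies in the union above, and so $r\,e \in P_\delta(B)$. Suppose further that $e$ is an actual realizer at some $T$ over $B$, and let $n \in T^a((x,\emptyset))$. For some $k$ and some $\gamma < \theta$ we have $e\,n\,\num k \in A_\gamma(T/x)$. This element also lies in $P_\zeta(B)$ for some $\zeta < \delta$, and so in $A_\zeta(T/x)$ by Lemma~\ref{lem:key}. Hence $r\,e \in A_\delta(T)$. In both cases $r\,e$ realizes the conclusion, with witness $\delta$, even before we apply $j$ to it.
\end{proof}

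\noindent
By (\ref{it:mono}) the predicate $\Bd$ respects extensional equality. We can therefore define the object of \emph{bounded trees} in $\cM$ as
\[
  O := \{ T : \pow(S) \mid \emptyset \in T \wedge \exists \beta.\, \Bd(T,\beta) \} .
\]

\begin{prop}
\label{prop:sup}
In $\cM$ there are a map $w : O \to S$ and an operation assigning to each $A \subseteq S$ and $f : A \to O$ an element $\sup f : O$, such that the following hold internally.
\begin{enumerate}
\item Each $w(T)$ contains every numeral and is closed under ordered pairs, with respect to $\varepsilon$.
\item For $x \in A$, every $\varepsilon$-element and every $\varepsilon$-subset of $w(f(x))$ is an $\varepsilon$-element of $w(\sup f)$.
\end{enumerate}
\end{prop}

\begin{proof}
We define $\sup f := \{\emptyset\} \cup \{ (x,s) \mid x \in A \wedge s \in f(x) \}$. By Lemma~\ref{lem:transfer}, pairing on $S$ is injective and never takes the value $\emptyset$. So the branches of $\sup f$ are the elements $x \in A$, and for these $(\sup f)/x = f(x)$. Hence $\sup f$ belongs to $O$ by Lemma~\ref{lem:bd}(\ref{it:coll}).

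For an actual element $T$ of $\Tv^S$, let $h(T)$ be the least $\beta$ with $A_\beta(T) \neq \emptyset$, or $0$ if there is none. Put $w(T) := V_{\omega \cdot (h(T) + 1)}$, an element of $V_\theta$. If the extensional equality of $T$ and $T'$ holds, then $w(T) = w(T')$ by Lemma~\ref{lem:bd}(\ref{it:mono}). By Lemma~\ref{lem:transfer}, $w$ therefore defines a map $\pow(S) \to S$ in $\cM$, and this map satisfies (1).

If $\exists \beta.\, \Bd(T,\beta)$ and $\emptyset \in T/x$ both hold, then $h(T/x) < h(T)$ by the definition of $A_{h(T)}(T)$. In that case every element and every subset of $w(T/x)$ belongs to $w(T)$. By Lemma~\ref{lem:transfer} this implication is valid internally, and we obtain (2) by applying it to $\sup f$.
\end{proof}

\section{A universe containing every proposition}
\label{sec:universe}

We have now seen how to bound a family of subsets of $S$. To obtain a universe it only remains to code functions by elements of $S$, which we can do because equality on $S$ is stable.

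\begin{lem}
\label{lem:code}
There is a map $c : \pow(S) \to S$ in $\cM$ such that internally, if $a : S$ and $x \mathrel{\varepsilon} a$ for all $x \in A$, then for all $x$ we have $x \mathrel{\varepsilon} c(A) \leftrightarrow \neg\neg(x \in A)$.
\end{lem}

\begin{proof}
For an actual element $A$ of $\Tv^S$, let $c(A)$ be $\{ x \mid A^a(x) \neq \emptyset \}$ if this set belongs to $V_\theta$, and $\emptyset$ otherwise. If the hypothesis on $a$ holds, then this set is a subset of $a$, so the first case applies. Lemma~\ref{lem:transfer} shows both that $c$ respects extensional equality and that it has the stated property.
\end{proof}

\begin{thm}
\label{thm:universe}
$\cM$ has a universe $U_0$ that satisfies $\wlem$ and has the subobject classifier $1 \to \Omega$ as a pullback.
\end{thm}

\begin{proof}
We work in the internal language, and define
\[
  U_0 := \{ (A,T) : \pow(S) \times O \mid \forall x \in A.\, x \mathrel{\varepsilon} w(T) \}, \qquad \El(A,T) := A .
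\]

The object $\NN$ is a countable coproduct of copies of $1$, and distinct numerals are unequal in $S$. So the numerals give a monomorphism $\NN \to S$, all of whose values are $\varepsilon$-elements of each $w(T)$. Pairing with the $\sup$ of the empty family thus gives a map $\pow(\NN) \to U_0$. This provides codes for $0$, $1$, $2$ and $\NN$, and for the subsingleton $\{0 \mid p\}$ as a function of $p : \Omega$. In particular it provides codes for equality.

Suppose we are given $(A,T) : U_0$ and a family $(B_x,T_x) : U_0$ for $x \in A$. Let $T'$ be the $\sup$ of the family indexed by $2 \subseteq S$ with values $T$ and $\sup_{x \in A} T_x$. Let $T''$ be the $\sup$ of the family indexed by $1$ with value $T'$. By Proposition~\ref{prop:sup} we have $(x,y) \mathrel{\varepsilon} w(T')$ whenever $x \in A$ and $y \in B_x$. The set of these pairs, together with $T'$, is a code for $\sum_{x \in A} B_x$.

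For $f : \prod_{x \in A} B_x$, let $g(f) := c(\{ (x,f(x)) \mid x \in A \})$. By Lemma~\ref{lem:code} and the stability of $\varepsilon$, this is an $\varepsilon$-subset of $w(T')$, and so $g(f) \mathrel{\varepsilon} w(T'')$. If $g(f) = g(f')$, then for $x \in A$ we have $\neg\neg(f(x) = f'(x))$, again by Lemma~\ref{lem:code}. Equality on $S$ is stable, so $f = f'$. Thus $g$ is injective, and its image together with $T''$ is a code for $\prod_{x \in A} B_x$. Both codes are defined without making any choices, and so they give morphisms into $U_0$.

Finally, $\wlem$ follows from Proposition~\ref{prop:topos}, since the disjunction of two incompatible propositions is their coproduct.
\end{proof}

\section{Adding further universes}
\label{sec:tower}

To interpret the remaining universes we will enlarge the topos repeatedly, making old objects small at each step. The construction is a version, for countable coproducts, of the models of algebraic set theory in directed colimits of representables \cite{af, abss}.

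Let $\cE$ be a small topos with countable coproducts, and let $\cF$ be the category of presheaves on $\cE$ that take countable coproducts to products. These are the sheaves for the topology generated by countable coproduct decompositions, so $\cF$ is a Grothendieck topos. The Yoneda embedding $\yoneda : \cE \to \cF$ preserves finite limits, dependent products and countable coproducts. As it is also full and faithful, $\cF$ is nondegenerate if $\cE$ is.

A map $R \to W$ in $\cF$ is \emph{representable} if its pullback along each map $\yoneda\Gamma \to W$ has a representable domain. The properties of $\yoneda$ show that representable maps are closed under pullback, composition, diagonals and dependent products along representable maps.

\begin{lem}
\label{lem:next}
Let $U_0, \ldots, U_n$ be a tower in $\cE$. Then its image under $\yoneda$ extends to a tower $\yoneda U_0, \ldots, \yoneda U_n, U$ in $\cF$, in which the family over $U$ is representable.
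\end{lem}

\begin{proof}
Let $X$ be the coproduct of $U_n$ and the total space of $\El_n$. Consider the functor $H(Y) := X + Y^2 + \pow(Y)$ on $\cE$, where $\pow$ acts by direct image. We form its initial chain, with $Z_0 := 0$, $Z_{\alpha+1} := H(Z_\alpha)$ and colimits at limit ordinals $\alpha < \omega_1$.

We claim that all maps in this chain are monic. The colimit of a countable chain of monomorphisms is the quotient of its coproduct by the equivalence relation of becoming equal further along the chain. This quotient is effective, so the coprojections are monic, as is the map induced by any cocone of monomorphisms. Since $H$ preserves monomorphisms, the claim follows by induction.

We define presheaves
\[
  Z := \operatorname*{colim}_{\alpha < \omega_1} \yoneda Z_\alpha, \qquad
  U := \operatorname*{colim}_{\alpha < \omega_1} \yoneda \pow(Z_\alpha) .
\]
They belong to $\cF$, because colimits of sets indexed by $\omega_1$ commute with countable products. The three summands of $H$ give monomorphisms $\yoneda X \to Z$, $Z^2 \to Z$ and $U \to Z$.

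Any map from a representable to $Z$ factors through some $\yoneda Z_\alpha$. Hence $U(\Gamma)$ is, naturally in $\Gamma$, the set of subobjects of $\yoneda\Gamma \times Z$ with representable domain. So $U$ is a subobject of the power object of $Z$, and we let $\El$ be the restriction of the membership relation. This family is representable. Conversely, any representable map $R \to W$ that admits a monomorphism $R \to W \times Z$ over $W$ is a pullback of $\El$, since the corresponding map from $W$ to the power object factors through $U$.

All of the families that we need as pullbacks of $\El$ are representable, so it suffices to embed their fibres in $Z$. For $\yoneda U_n$ and the family over it we use $\yoneda X \to Z$, and this also takes care of $0$, $1$, $2$ and $\NN$. For the subsingleton $x = y$ we use $x$ itself, and for dependent sums we use $Z^2 \to Z$. For dependent products, consider the generic $f : \prod_{x : \El(a)} \El(b(x))$. Its graph embeds in $Z^2$, and so in $Z$, and is isomorphic to the representable family $\El(a)$. It is therefore an element of $U$. This element determines $f$, and we compose with $U \to Z$.
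\end{proof}

\begin{thm}
\label{thm:upper}
$\zfc$ proves $\con(\ett + \res + \wlem)$.
\end{thm}

\begin{proof}
We use the facts listed in Section~\ref{sec:review}. By Proposition~\ref{prop:topos}, Theorem~\ref{thm:universe} and fact (\ref{it:small}), there is a small nondegenerate topos $\cE$ with countable coproducts and a universe $U_0$ as in Theorem~\ref{thm:universe}. Lemma~\ref{lem:next} gives a tower $\yoneda U_0, U_1$ in $\cF$, which satisfies $\wlem$ by fact (\ref{it:preserve}).

Let $W \subseteq U_1$ be the object of codes for subsingletons. The family over $W$ is a representable monomorphism. Each map $\yoneda\Gamma \to W$ thus determines a subobject of $\Gamma$ in $\cE$, naturally in $\Gamma$, and so the family is a pullback of $\yoneda(1 \to \Omega)$. This is in turn a pullback of the family over $\yoneda U_0$. The resulting map $W \to \yoneda U_0$ witnesses $\res$.

We now alternate between fact (\ref{it:small}) and Lemma~\ref{lem:next}. By induction, for every $n \geq 1$ there is a nondegenerate topos with a tower $U_0, \ldots, U_n$, which satisfies $\res$ and $\wlem$ by fact (\ref{it:preserve}). A derivation of a closed term of the empty type would involve only finitely many universes. By fact (\ref{it:sound}) it would give a map $1 \to 0$ in one of these toposes, which is impossible.
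\end{proof}

\section{Consequences for consistency strength}
\label{sec:strength}

We can now compare the two theories. Let $\mathbf{P}$ stand for either $\res + \cl$ or $\res + \wlem$. By Remark~\ref{rem:wlemcl}, Theorems~\ref{thm:lower} and~\ref{thm:upper} apply to both choices.

\begin{cor}
\label{cor:main}
$\mltt + \ua + \mathbf{P}$ proves the consistency of $\ett + \mathbf{P}$. In particular, univalence is not conservative over $\mltt + \mathbf{P}$ for $\Pi^0_1$ sentences.
\end{cor}

\begin{proof}
Any $\Pi^0_1$ theorem of $\zfc$ follows from $\con(\zfc)$ in primitive recursive arithmetic. By Theorem~\ref{thm:upper}, $\con(\ett + \mathbf{P})$ is such a theorem, and so by Theorem~\ref{thm:lower} it is provable in $\mltt + \ua + \mathbf{P}$. By the second incompleteness theorem it is not provable in $\ett + \mathbf{P}$, and hence not in $\mltt + \mathbf{P}$.
\end{proof}

\begin{cor}
\label{cor:norelative}
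If $\zfc$ is consistent, then it does not prove the implication
\[
  \con(\ett + \mathbf{P}) \to \con(\mltt + \ua + \mathbf{P}) .
\]
\end{cor}

\begin{proof}
Otherwise $\zfc$ would prove $\con(\mltt + \ua + \mathbf{P})$, by Theorem~\ref{thm:upper}. It would then prove each $\Pi^0_1$ theorem of that theory, including $\con(\zfc)$.
\end{proof}

\noindent
Corollary~\ref{cor:norelative} applies to any method of building univalent models within extensional type theory, whether or not it is based on cubical sets. No such method can both preserve $\mathbf{P}$ and yield a relative consistency proof.

\begin{rem}
Theorem~\ref{thm:lower} remains true for any extension of $\mltt$, but we have proved Theorem~\ref{thm:upper} only for the theory of Section~\ref{sec:review}. In particular it does not cover $W$-types, resizing from every universe, or a classifier in $U_0$ for all propositions. The last case appears to need a new idea. Lemma~\ref{lem:bd} relies on $S$ having a single potential element, whereas iterated power objects have more and more of them. This case is a type theoretic counterpart of the open problem of the strength of intuitionistic $\zf$ with replacement in place of collection (see \cite{fs}).
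\end{rem}

\section{Conclusion}

Univalence makes the existence of a small copy of a type into a proposition. Together with resizing, this lets us pass from the double negation of the smallness of a sheaf to a small copy of it. That step, Theorem~\ref{thm:smallstable}, was our only use of univalence, and it took us from a model of Zermelo set theory to a model of $\zf$.

When a universe is only a collection of codes, a code is free to carry more information than the type it names. In our model it carries a tree that bounds the rank of the type. The potential realizers of modified realizability force these bounds to be uniform across any small family, and this does the work usually done by an inaccessible cardinal. As a result, the same axioms give a theory weaker than $\zfc$ when equality is extensional, and one stronger than $\zfc$ when the universes are univalent.

\begin{thebibliography}{CCHM18}

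\bibitem[Acz78]{aczel} P.~Aczel. The type theoretic interpretation of constructive set theory. In \emph{Logic Colloquium '77}. North-Holland, 1978.

\bibitem[ABSS14]{abss} S.~Awodey, C.~Butz, A.~Simpson and T.~Streicher. Relating first-order set theories, toposes and categories of classes. \emph{Annals of Pure and Applied Logic} 165, 2014.

\bibitem[AF05]{af} S.~Awodey and H.~Forssell. Algebraic models of intuitionistic theories of sets and classes. \emph{Theory and Applications of Categories} 15, 2005.

\bibitem[vdB13]{herbrand} B.~van den Berg. The Herbrand topos. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 155, 2013.

\bibitem[BvO02]{bvo} L.~Birkedal and J.~van Oosten. Relative and modified relative realizability. \emph{Annals of Pure and Applied Logic} 118, 2002.

\bibitem[Car26]{carneiro} M.~Carneiro. CIC + EM $\vdash$ Con(ZF): the consistency of ZF in type theory with excluded middle and no choice. arXiv:2609.23143, 2026.

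\bibitem[CCHM18]{cchm} C.~Cohen, T.~Coquand, S.~Huber and A.~M\"ortberg. Cubical type theory: a constructive interpretation of the univalence axiom. In \emph{TYPES 2015}, LIPIcs 69, 2018.

\bibitem[Esc21]{escardo} M.~H. Escard\'o. Injective types in univalent mathematics. \emph{Mathematical Structures in Computer Science} 31, 2021.

\bibitem[F\v{S}85]{fs} H.~Friedman and A.~\v{S}\v{c}edrov. The lack of definable witnesses and provably recursive functions in intuitionistic set theories. \emph{Advances in Mathematics} 57, 1985.

\bibitem[HJP80]{hjp} J.~M.~E. Hyland, P.~T. Johnstone and A.~M. Pitts. Tripos theory. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 88, 1980.

\bibitem[dJE23]{djesmall} T.~de Jong and M.~H. Escard\'o. On small types in univalent foundations. \emph{Logical Methods in Computer Science} 19(2), 2023.

\bibitem[dJE26]{djeinj} T.~de Jong and M.~H. Escard\'o. Examples and counterexamples of injective types. arXiv:2601.12536, 2026.

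\bibitem[KL20]{kllem} K.~Kapulkin and P.~L. Lumsdaine. The law of excluded middle in the simplicial model of type theory. \emph{Theory and Applications of Categories} 35, 2020.

\bibitem[KL21]{kl} K.~Kapulkin and P.~L. Lumsdaine. The simplicial model of univalent foundations (after Voevodsky). \emph{Journal of the European Mathematical Society} 23, 2021.

\bibitem[Miq01]{miquel} A.~Miquel. \emph{Le calcul des constructions implicite: syntaxe et s\'emantique}. PhD thesis, Universit\'e Paris 7, 2001.

\bibitem[vO97]{vanoostenmod} J.~van Oosten. The modified realizability topos. \emph{Journal of Pure and Applied Algebra} 116, 1997.

\bibitem[Pit02]{pitts} A.~M. Pitts. Tripos theory in retrospect. \emph{Mathematical Structures in Computer Science} 12, 2002.

\bibitem[Rat12]{rathjencc} M.~Rathjen. Constructive Zermelo-Fraenkel set theory, power set, and the calculus of constructions. In \emph{Epistemology versus Ontology}. Springer, 2012.

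\bibitem[Rat17]{rathjenua} M.~Rathjen. Proof theory of constructive systems: inductive types and univalence. In \emph{Feferman on Foundations}. Springer, 2017.

\bibitem[RSS20]{rss} E.~Rijke, M.~Shulman and B.~Spitters. Modalities in homotopy type theory. \emph{Logical Methods in Computer Science} 16(1), 2020.

\bibitem[Sco76]{scott} D.~Scott. Data types as lattices. \emph{SIAM Journal on Computing} 5, 1976.

\bibitem[Str05]{streicher} T.~Streicher. Universes in toposes. In \emph{From Sets and Types to Topology and Analysis}. Oxford University Press, 2005.

\bibitem[Uem19]{uemura} T.~Uemura. Cubical assemblies, a univalent and impredicative universe and a failure of propositional resizing. In \emph{TYPES 2018}, LIPIcs 130, 2019.

\bibitem[Uni13]{hottbook} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

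\bibitem[Voe11]{voevodsky} V.~Voevodsky. Resizing rules: their use and semantic justification. Talk at TYPES, Bergen, 2011.

\bibitem[Wer97]{werner} B.~Werner. Sets in types, types in sets. In \emph{Theoretical Aspects of Computer Software}, LNCS 1281, 1997.

\end{thebibliography}

\end{document}
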